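\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{claim}[thm]{Claim}

\newcommand{\zp}{0^{\P}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\OR}{{\rm OR}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\res}{\upharpoonright}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof} of #1.\ }
\newcommand{\done}[1]{\par\nopagebreak\hfill$\square$ (#1)\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Homogeneously Souslin sets below $\zp$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
If $\zp$, the sharp for a strong cardinal, does not exist, then all
homogeneously Souslin sets of reals are coanalytic. The universe is not
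assumed to be the core model or any other mouse.
\end{abstract}

\section{Homogeneously Souslin sets.}

This paper is about the large cardinal strength of a homogeneously Souslin set
of reals which is not coanalytic.

\begin{defn} (Cf.~\cite{MS}.)
A set $A\subset{}^\omega\omega$ is $\kappa$-{\em homogeneously Souslin} if
$A=p[T]$ for a tree $T$ on some $\omega\times\delta$ which carries
$\kappa$-complete ultrafilters $\mu_s$ on $T_s$, for $s\in{}^{<\omega}\omega$,
with the following properties. If $s\subset t$ then $\mu_t$ projects to $\mu_s$.
If $x\in A$ and $Z_n\in\mu_{x\res n}$ for all $n$, then there is an $f$ with
$f\res n\in Z_n$ for all $n$. We omit $\kappa$ if $\kappa=\omega_1$.
\end{defn}

Given such a system, let $j_s\colon V\to M_s=\Ult(V;\mu_s)$ and
$\pi_{st}\colon M_s\to M_t$ be the canonical maps, and let $M_x$ be the direct
limit of the $M_{x\res n}$. Then $x\in A$ if and only if $M_x$ is wellfounded.
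The following is known.

\begin{lemma}\label{known}
(1) If there is a measurable cardinal then all coanalytic sets are homogeneously
Souslin (Martin \cite{Martin}). If there is a Woodin cardinal below a
measurable cardinal then so are all $\mathbf{\Pi}^1_2$ sets (Martin and Steel
\cite{MS}).

(2) If $0^{\rm long}$ does not exist, or if $V=K$ and $K$ is below a
$\mu$-measurable cardinal, then only coanalytic sets are homogeneously Souslin
(Koepke and Schindler \cite{KS}).

(3) The conclusion of (2) holds inside mice which model {\sf ZFC} and lie in the
region of $\zp$ or below (Schlutzenberg \cite[\S6]{thesis}; cf.~also
\cite{tame}).
\end{lemma}

Statement (3) and the second half of (2) concern fine structural universes. For
an arbitrary universe, the best previous result that we know of is the first
half of (2), whose hypothesis excludes inner models with a measurable limit of
measurable cardinals. We shall replace it by a hypothesis which allows a strong
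cardinal.

\begin{defn}
``$\zp$ does not exist'' means that no iterable premouse $\mathcal{M}$ has an
extender with a critical point $\mu$ such that, by the extenders of
$\mathcal{M}$, some $\kappa<\mu$ is strong in $\mathcal{M}||\mu$
(cf.~\cite{Zeman}). In this case $K$ denotes the core model.
\end{defn}

\begin{thm}\label{main}
If $\zp$ does not exist then every homogeneously Souslin set of reals is
coanalytic.
\end{thm}

\begin{cor}\label{corollary}
Assume that there is a measurable cardinal and that $\zp$ does not exist. Then
the homogeneously Souslin sets are exactly the $\mathbf{\Pi}^1_1$ sets, and the
weakly homogeneously Souslin sets are exactly the $\mathbf{\Sigma}^1_2$ sets.
\end{cor}

In particular, no set forcing over the least inner model with a strong cardinal
produces a homogeneously Souslin set which is not coanalytic. We do not claim
that $\zp$ is the exact threshold. Also, \cite{KS} treats sets which merely have
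an $\omega$-closed embedding normal form, and our proof does not cover those.

The proofs of Lemma \ref{known} (2) and (3) use that $K^{M_s}$ is a
{\em finite} iterate of $K$. This can fail as soon as $K$ has a measurable limit
of measurable cardinals, for instance after a Magidor iteration of Prikry
forcings (cf.~\cite{BN}). We therefore have to deal with uncountable
iterations. Our tool is a rank on their ``critical sequences.'' Section 2 shows
that this rank decreases locally and is respected, locally, by the maps
$\pi_{st}$. Section 3 uses a game to get a generic real $x$ such that $M_x$ is
illfounded, although no small set from $V$ witnesses this, and then refutes the
existence of $x$ by means of the rank.

The reader should know the core model theory of \cite[Chap.~8]{Zeman} or
\cite[\S1]{GM}. The facts which we use are stated at the beginning of Section 2.

\section{Critical sequences.}

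Throughout this section, $\zp$ does not exist.

\begin{convention}\label{lists}
We use the expanded extender sequences of \cite[\S1.1]{GM}, for which
comparisons are linear. The total extenders of a mouse or weasel $W$ with
critical point $c$ then form a list which increases in the Mitchell order. We
call it the {\em list of $W$ at $c$}, and write $o^W(c)$ for its length. If the
list is a set, let $\nu$ be the supremum of $c^{+W}$ and the natural lengths of
its members, and put $\ell^W(c)=\nu^{++W}$. Thus $o^W(c)<\ell^W(c)$.
\end{convention}

Let $E$ be on the list of $W$ at $c$, and let $i_E\colon W\to W'=\Ult(W;E)$. By
coherence, the list of $W'$ at $c$ consists of the predecessors of $E$. By the
initial segment condition, the generators of $E$ are below $\ell^{W'}(c)$.
Since $\zp$ does not exist, $\ell^{W'}(c)<i_E(c)$, and $W'$ has no measurable
cardinal in $(c,\ell^{W'}(c)]$. For $b\in i_E(c)^n$ we write $E_b$ for
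$\{X\subset c^n\colon X\in W,\ b\in i_E(X)\}$.

\begin{lemma}\label{core}
(1) $K$ is fully iterable. Set forcing neither changes $K$ nor adds $\zp$.

(2) If $j\colon K\to W$ is elementary and $W$ is transitive, then $j$ is the map
of a linear non-dropping iteration of $K$, of length at most $\OR$, with
increasing critical points.

(3) Let $\kappa\leq c<\nu$, where $\kappa$ is inaccessible and $K$ has no
measurable cardinal in $(c,\nu]$. If $Z\subset\nu$ and $|Z|<\kappa$, then
$Z\subset\ran(h)$ for some $h\colon c\to\nu$ in $K$.
\end{lemma}

For (1) and (2) see \cite[Chap.~8]{Zeman} and \cite[Theorem 1.1]{GM}. Part (3)
is the ``Covering Lemma without indiscernibles'' of \cite[\S1.2]{GM}, in the form
given by its proof. (The statement there uses one cardinal both as the bound on
$|Z|$ and as the left endpoint of the interval. The proof shows that if $\nu$ is
a cardinal of $K$, the measurables of $K$ which are $\leq\nu$ are bounded below
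$\nu$, and $Z$ is contained in a precovering set for $\nu$, then $Z$ is contained
in a set of $K$-cardinality less than $\nu$. Under our hypothesis there is such
a precovering set whenever $Z$ is cofinal in $\nu$, so (3) follows by induction
on $\nu$.)

We need some terminology. Let $j\colon K\to W$ be as in (2). For a set $Z$ of
ordinals put
$$H(Z)=\{j(f)(a)\colon f\in K,\ a\in Z^{<\omega}\}\prec W.$$
Let $I$ be the class of critical points of the iteration. For $c\in I$, let
$E^c$ be the extender used at $c$, let $W_c$ be the model to which it is
applied, and let $\sigma_c\colon W_c\to W$ be the iteration map. Put
$\lambda(c)=\sigma_c(c)$, $o(c)=o^W(c)$, and $\ell(c)=\ell^W(c)$. The interval
$[c,\ell(c))$ is the {\em region} of $c$. The remarks after Convention
\ref{lists} give the following.

\begin{itemize}
\item[(A)] All critical points after $c$ are above $\ell(c)$. The models $W$ and
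$\Ult(W_c;E^c)\subset W_c$ have the same subsets of $\ell(c)$ and the same list
at $c$. Hence $E^c$ has position $o(c)$ on the list of $W_c$. The models $W$ and
$W_c$ have the same subsets of $c$.

\item[(B)] $\ran(\sigma_c)=H(c)$. Each element of $W$ is in $H(a)$ for a finite
subset $a$ of the union of the regions. For an ordinal $\xi$, the regions of
critical points $\leq\xi$ suffice.

\item[(C)] For an $n$-tuple $b$ from the region of $c$, put
$U(c,b)=\sigma_c(E^c_b)$. This is the unique ultrafilter on $\lambda(c)^n$ in
$H(c)$ such that $X\in U(c,b)\Leftrightarrow b\in X$ for all
$X\subset\lambda(c)^n$ in $H(c)$.
\end{itemize}

\begin{defn}
Let $\lambda$ be measurable in $W$. The {\em critical sequence} of $\lambda$ is
$C(\lambda)=\{c\in I\colon\lambda(c)=\lambda\}$.
\end{defn}

\begin{lemma}\label{hull}
For $d<\lambda$, $d\in C(\lambda)$ if and only if $\lambda\in H(d)$ and
$H(d)\cap\lambda=d$.
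\end{lemma}

\pf{Lemma \ref{hull}}
The forward direction follows from (B). Conversely, the two conditions imply
$d\notin H(d)$, so $d$ is in the region of some $c\in I$. If $c<d$, then
$\ell(c)\in H(d)$, and $d<\ell(c)<\lambda$ because $\lambda$ is measurable.
This is impossible. So $d=c$, and $\lambda$ is the least ordinal of
$H(c)\setminus c$, which is $\lambda(c)$.
\done{Lemma \ref{hull}}

It follows that $C=C(\lambda)$ is closed below $\lambda$. For $d\leq c$ in $C$
let $\sigma_{dc}=\sigma_c^{-1}\circ\sigma_d$. This map is the identity on $d$
and sends $d$ to $c$. If $c\in C$ is a limit point of $C$, then $W_c$ is the
direct limit of the $W_d$ for $d\in C\cap c$.

\begin{defn}
Let $c\in C$. If $c$ is a limit point of $C$, its {\em rank} $\rho(c)$ is the
least $\beta$ such that $\sigma_{dc}(o(d))<\beta$ for all sufficiently large
$d\in C\cap c$. Otherwise $\rho(c)=0$.
\end{defn}

Fix an inaccessible cardinal $\kappa$. Call an elementary $j\colon V\to M$
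{\em closed} if $M$ is transitive, ${}^{<\kappa}M\subset M$, and
$j\res\kappa={\rm id}$. For closed $j$, the notation above refers to
$j\res K\colon K\to K^M$. Cofinalities are always computed in $V$. The goal of
this section is:

\begin{thm}\label{rank}
Let $j\colon V\to M$ be closed, let $\lambda$ be measurable in $K^M$, and let
$e<\lambda$ be a limit point of $C=C(\lambda)$.

(a) If $\cf(e)=\omega_1$, then $\sigma_{de}(o(d))<o(e)$ for all sufficiently
large $d\in C\cap e$.

(b) If $\cf(e)>\omega_1$, then $\sigma_{de}(\rho(d))<\rho(e)$ for all
sufficiently large $d\in C\cap e$.

(c) Let $\cf(e)>\omega_1$, and let $\pi\colon M\to M'$ be elementary with
$\pi\circ j$ closed. Let $C'$, $\sigma'$, $o'$, $\rho'$ be defined from
$\pi\circ j$ and $\pi(\lambda)$. Then $\pi[C]\subset C'$, and there is a
$\gamma<e$ such that
\begin{itemize}
\item[(i)] if $d<c$ are in $C\cap(\gamma,e)$ and $\sigma_{dc}(\xi)\leq o(c)$,
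then $\pi(\sigma_{dc}(\xi))=\sigma'_{\pi(d)\pi(c)}(\pi(\xi))$, and
\item[(ii)] if $d\in(\gamma,e)$ is a limit point of $C$, then
$\rho'(\pi(d))\leq\pi(\rho(d))$.
\end{itemize}
\end{thm}

The iteration need not be definable in $M$. The next lemma says that $M$ can
still recognize it along $\omega_1$-sequences. It is analogous to the uniqueness
of indiscernible sequences at uncountable cofinalities proved by Gitik and
Mitchell \cite[\S2]{GM}. The use of orders to control limits of indiscernibles
goes back to Mitchell (cf.~\cite{Mitchell}). ``Almost all'' will mean ``all but
countably many.''

\begin{lemma}\label{definable}
There are formulae $\Psi$ and $\Phi$ with the following property. Let
$j\colon V\to M$ be closed, let $c\in C=C(\lambda)$ be a limit point of $C$, and
let $\vec d=(d_i\colon i<\omega_1)$ be strictly increasing and cofinal in $c$.

(1) $M\models\Psi(\vec d)$ if and only if $d_i\in C$ for almost all $i$.

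(2) Suppose that $d_i\in C$ for almost all $i$, and let
$\vec\xi,\vec b\in{}^{\omega_1}\ell(c)$. Then
$M\models\Phi(\vec d,\vec\xi,\vec b)$ if and only if
$\sigma_{d_ic}(b_i)=\xi_i$ for almost all $i$.
\end{lemma}

\pf{Lemma \ref{definable}}
Note that Lemma \ref{core} (3) applies in $M$ to the interval $(c,\ell(c)]$.

(1) Let $\Psi$ say that for each $G\colon c^{<\omega}\to c$ in the core model,
almost all $d_i$ are closed under $G$. Such a $G\in K^M$ is in
$\ran(\sigma_{dc})$ for all large $d\in C\cap c$, and these $d$ are closed under
$G$. This proves one direction.

Suppose now that uncountably many $d_i>d^*=\min(C)$ are not in $C$. For each of
them, Lemma \ref{hull} gives a function $\lambda^{<\omega}\to\lambda$ in
$H(d^*)$ under which $d_i$ is not closed. Its restriction $g_i$ to $c^{<\omega}$
is in $\ran(\sigma_{d^*c})$. By covering, some sequence
$(G_\alpha\colon\alpha<c)\in K^M$ of functions $c^{<\omega}\to c$ lists all the
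$g_i$. This sequence is in $\ran(\sigma_{dc})$ for some $d\in C\cap c$, so each
$g_i$ has an index below $d$. The function
$G(\langle\alpha\rangle^\frown a)=G_\alpha(a)$ refutes $\Psi(\vec d)$.

(2) We may assume that all $d_i$ are in $C$, as the formula will ignore
countably many coordinates. In this proof a {\em sequence} is a partial function
from $\omega_1$ to $\ell(c)$. All sequences are in $M$. Call $\vec\xi$
{\em covered} if there is an $h\colon c\to\ell(c)$ in $K^M$ with
$\xi_i\in h[d_i]$ for almost all $i\in{\rm dom}(\vec\xi)$. Then
\begin{equation}\label{covered}
\vec\xi\mbox{ is covered}\iff\xi_i\in\ran(\sigma_{d_ic})
\mbox{ for almost all }i\in{\rm dom}(\vec\xi).
\end{equation}
Indeed, by (A) every such $h$ is in $W_c$, hence in $\ran(\sigma_{d_ic})$ for
almost all $i$. For these $i$ we have $\ran(h)\cap\ran(\sigma_{d_ic})=h[d_i]$.
By covering, some such $h$ has all the $\xi_i$ in its range. This gives both
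directions of (\ref{covered}).

Let $\preceq$ be the largest relation, between covered sequences $\vec\xi$ and
sequences $\vec b$ with the same domain, which has the following property.
\begin{quote}
Suppose that $\vec\xi\preceq\vec b$, that $\vec\xi'$ is covered with domain
$S\subset{\rm dom}(\vec\xi)$, and that $\xi'_i<\xi_i$ for all $i\in S$. Then
$\vec\xi'\preceq\vec b'$ for some $\vec b'$ with $b'_i<b_i$ for almost all
$i\in S$.
\end{quote}
This relation is obtained by discarding pairs in a transfinite recursion, which
is the same in $M$ and in $V$. So it is definable in $M$ from $\vec d$. We claim
that for covered $\vec\xi$,
\begin{equation}\label{simulation}
\vec\xi\preceq\vec b\iff\xi_i\leq\sigma_{d_ic}(b_i)
\mbox{ for almost all }i\in{\rm dom}(\vec\xi).
\end{equation}
The relation on the right has the displayed property: by (\ref{covered}) we can
take $b'_i=\sigma_{d_ic}^{-1}(\xi'_i)$ for almost all $i\in S$. Conversely,
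suppose that $\vec\xi\preceq\vec b$ and that
$S=\{i\colon\sigma_{d_ic}(b_i)<\xi_i\}$ is uncountable. Put
$\xi'_i=\sigma_{d_ic}(b_i)$ for $i\in S$. This sequence is covered, so
$\vec\xi'\preceq\vec b'$ for some $\vec b'$ with $b'_i<b_i$, and hence
$\sigma_{d_ic}(b'_i)<\xi'_i$, for almost all $i\in S$. Repeat this $\omega$
times. Only countably many elements of $S$ are lost, and any remaining $i$
satisfies $b_i>b'_i>b''_i>\cdots$. This proves (\ref{simulation}).

Now let $\Phi$ say that $\vec\xi$ is covered, that $\vec\xi\preceq\vec b$, and
that $\vec\xi\preceq\vec b'$ implies $b_i\leq b'_i$ for almost all $i$.
\done{Lemma \ref{definable}}

\pf{Theorem \ref{rank}}
(a) Suppose not. Choose an increasing cofinal sequence $(d_i\colon i<\omega_1)$
in $C\cap e$ with $\sigma_{d_ie}(o(d_i))\geq o(e)$ and such that
$E^e=\sigma_{d_ie}(F^i)$ for some $F^i$. Then $F^i$ has position at most
$o(d_i)$ on the list of $W_{d_i}$ at $d_i$. After thinning out, either
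$F^i=E^{d_i}$ for all $i$, or every $F^i$ is on the list of $K^M$ at $d_i$.

Let $a\in\ell(e)^n$, and let $X\subset e^n$ be in $K^M$. For almost all $i$ the
tuple $a^i=\sigma_{d_ie}^{-1}(a)$ is defined, and
\begin{equation}\label{recover}
X\in E^e_a\iff X\cap d_i^n\in F^i_{a^i}.
\end{equation}
In the first case $a^i\in\ell(d_i)^n$, so by (A) the right side just says that
$a^i\in X$. In the second case $(F^i\colon i<\omega_1)\in M$. By Lemma
\ref{definable} (2), applied to constant sequences $\vec\xi$, the model $M$ can
compute $(a^i\colon i<\omega_1)$ from $a$, up to countably many coordinates. So
in both cases $E^e\in M$.

Moreover, $W^*=\Ult(K^M;E^e)$ is wellfounded. For suppose that
$([a_n,f_n]\colon n<\omega)$ is descending, and choose $i$ so large that
(\ref{recover}) holds for the countably many pairs $(a,X)$ which witness this.
In the first case $(f_n(a_n^i)\colon n<\omega)$ is descending. In the second case
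$\Ult(K^M;F^i)$ is illfounded. Both are absurd.

Apply Lemma \ref{core} (2) in $M$. The map from $K^M$ to $W^*$ is an iteration
map with first critical point $e$, so $o^{W^*}(e)<o(e)$. But $K^M$ and $W_e$
agree below $e$ and have the same subsets of $e$, so their ultrapowers by $E^e$
agree below the image of $e$. By (A), $o^{W^*}(e)=o(e)$, a contradiction.

\medskip
(b) Fix $\gamma\in C\cap e$ such that $\rho(e)\in\ran(\sigma_{\gamma e})$ and
$\sigma_{de}(o(d))<\rho(e)$ for all $d\in C\cap(\gamma,e)$. If (b) fails, choose
an increasing sequence $(e_i\colon i<\omega_1)$ in $C\cap(\gamma,e)$ with
$\sigma_{e_ie}(\rho(e_i))\geq\rho(e)$. Its supremum $c$ is in $C\cap e$. For
almost all $i$ we have $o(c)=\sigma_{e_ic}(\beta_i)$ for some $\beta_i$, and
$\beta_i<\rho(e_i)$ by the choice of $\gamma$. So there are cofinally many
$d\in C\cap e_i$ with $\sigma_{de_i}(o(d))\geq\beta_i$, that is, with
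$\sigma_{dc}(o(d))\geq o(c)$. This contradicts (a) at $c$.

\medskip
(c) The conditions of Lemma \ref{hull} are expressed by first order statements
about $d$, $\lambda$, and parameters $j(f)$ with $f\in K$. Hence
$\pi[C]\subset C'$. Since $\pi$ maps $\omega_1$-sequences pointwise, Lemma
\ref{definable} (2) for $j$ and for $\pi\circ j$ yields the following.

\begin{claim}\label{transfer}
Let $(d_i\colon i<\omega_1)$ be an increasing sequence in $C$ with supremum
$c<\lambda$, and let $\sigma_{d_ic}(b_i)<\ell(c)$ for almost all $i$. Then
$\pi(\sigma_{d_ic}(b_i))=\sigma'_{\pi(d_i)\pi(c)}(\pi(b_i))$ for almost all $i$.
\end{claim}

If no $\gamma$ satisfies (i), choose counterexamples $(d_i,c_i,\xi_i)$ for
$i<\omega_1$ such that $c_i<d_{i'}$ whenever $i<i'$. Let $c=\sup_i c_i<e$,
$\xi_i^*=\sigma_{d_ic_i}(\xi_i)$, and $\zeta_i=\sigma_{c_ic}(\xi^*_i)$. By (a),
$\zeta_i<o(c)<\ell(c)$ for almost all $i$. Two applications of Claim
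\ref{transfer} show that for almost all $i$,
$$\sigma'_{\pi(d_i)\pi(c)}(\pi(\xi_i))=\pi(\zeta_i)
=\sigma'_{\pi(c_i)\pi(c)}(\pi(\xi^*_i)).$$
Hence $\sigma'_{\pi(d_i)\pi(c_i)}(\pi(\xi_i))=\pi(\xi_i^*)$, a contradiction.

If no $\gamma$ satisfies (ii), choose counterexamples $e_i$ for $i<\omega_1$
with $e_i>\sup_{i'<i}e_{i'}$. Let $c=\sup_ie_i<e$ and
$\zeta_i=\sigma_{e_ic}(\rho(e_i))$. If $e_i$ is above the bound given by (a) at
$c$, and $o(c)\in\ran(\sigma_{e_ic})$, then $\zeta_i\leq o(c)$. So we may assume
that $\zeta_i<\ell(c)$ for all $i$. Choose $\gamma_i\in C$ with
$\sup_{i'<i}e_{i'}<\gamma_i<e_i$ such that
$\zeta_i\in\ran(\sigma_{\gamma_ic})$ and
\begin{equation}\label{bound}
\sigma_{dc}(o(d))<\zeta_i\mbox{ for all }d\in C\cap(\gamma_i,e_i).
\end{equation}
Claim \ref{transfer}, applied to the $e_i$ and to the $\gamma_i$, shows that for
almost all $i$,
$$\pi(\zeta_i)=\sigma'_{\pi(e_i)\pi(c)}(\pi(\rho(e_i)))
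\in\ran(\sigma'_{\pi(\gamma_i)\pi(c)}).$$
As $\rho'(\pi(e_i))>\pi(\rho(e_i))$, there is a
$d_i\in C'\cap(\pi(\gamma_i),\pi(e_i))$ with
$\sigma'_{d_i\pi(e_i)}(o'(d_i))\geq\pi(\rho(e_i))$. So for almost all $i$ we have
$\pi(\zeta_i)=\sigma'_{d_i\pi(c)}(b_i)$ for some $b_i\leq o'(d_i)$. Consider the
following statement about $\vec\gamma$, $\vec e$, and $\vec\zeta$.
\begin{quote}
There are $\vec d$ and $\vec b$ such that $\gamma_i<d_i<e_i$ for all $i$,
$\Psi(\vec d)$, $\Phi(\vec d,\vec\zeta,\vec b)$, and $b_i\leq o^K(d_i)$ for
almost all $i$.
\end{quote}
We have shown that it holds in $M'$ of the images of these sequences under
$\pi$. So it holds in $M$. By Lemma \ref{definable}, witnesses in $M$ satisfy
$d_i\in C$ and $\sigma_{d_ic}(o(d_i))\geq\zeta_i$ for almost all $i$. This
contradicts (\ref{bound}).
\done{Theorem \ref{rank}}

\section{The main results.}

We begin with a criterion which needs no smallness hypothesis. Its proof uses
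Martin's method \cite{Martin} of integrating out auxiliary moves, once for each
player. If $x$ is a real in a generic extension, $M_x$ still denotes the direct
limit of the ultrapowers $M_{x\res n}$ of $V$.

\begin{lemma}\label{criterion}
Let $A$ be $\kappa$-homogeneously Souslin via $T$ and $(\mu_s)$, where $\kappa$
is measurable. Let $\eta=2^{\aleph_1}$, and let $g$ be
${\rm Col}(\omega,\eta)$-generic over $V$. If $A$ is not coanalytic, then there
is a real $x\in V[g]$ such that

(a) $M_x$ is illfounded, and

(b) $x\notin p[S]$ whenever, in $V$, $S$ is a tree of size at most $\aleph_1$
with $p[S]\cap A=\emptyset$.
\end{lemma}

\pf{Lemma \ref{criterion}}
Let $S^*$ be the disjoint sum of all trees on $\omega\times\omega_1$ whose
projection is disjoint from $A$. We view $S^*$ as a tree on $\omega\times\eta$.
Fix a Ramsey cardinal $\delta$ with $\eta<\delta<\kappa$.

Consider the following game. In round $n$, player I plays $x(n)<\omega$. Then II
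plays an ordinal $f(n)$ from the alphabet of $T$ and some $u_n\in\eta^{\leq n}$.
Then I plays $\xi_n<\delta$. Player I wins if $f$ is not a branch of $T_x$ and
\begin{equation}\label{rule}
\xi_n<\xi_m\mbox{ whenever }u_m\subsetneq u_n\in S^*_x.
\end{equation}
The payoff is the intersection of an open set and a closed set, so the game is
determined.

Suppose that II has a winning strategy. As $\eta^{\aleph_0}<\delta$, there is a
$Z\subset\delta$ of order type $\omega_1$ such that, if I takes his ordinals
from $Z$, then II's move $u_n$ depends only on $x\res(n+1)$ and the order pattern
of $\xi_0,\dots,\xi_{n-1}$. Only countably many nodes $u$ arise in this way. Let
$S$ be the countable subtree of $S^*$ determined by them and their initial
segments. If $x\notin p[S]$, then I can play $x$ and satisfy (\ref{rule}) by
using a rank function on $S_x$ with values in $Z$. Since II wins, $x\in A$. Thus
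$A$ is the complement of $p[S]$, so it is coanalytic.

Hence I has a winning strategy. Given $u_0,\dots,u_n$ and the moves
$x\res(n+1)$ obtained so far, its next moves $\xi_n$ and $x(n+1)$ are constant
for $f\res(n+1)$ in a set from $\mu_{x\res(n+1)}$. Taking these constant values
defines a strategy $\Sigma$ which responds to the $u_n$ alone. Each finite play
by $\Sigma$ comes from a finite play by the winning strategy, so it satisfies
(\ref{rule}). If $x$ comes from an infinite play by $\Sigma$ in $V$, then
$x\notin A$. Otherwise an $f$ which meets all the measure one sets involved
would defeat the winning strategy. So if $P$ is the tree of plays by $\Sigma$,
then the tree searching for an element of $p[T]\cap p[P]$ has a rank function
$r\in V$.

In $V[g]$, let $(u_n\colon n<\omega)$ be a legal enumeration of
$\eta^{<\omega}$, and let $x$ be the response of $\Sigma$. By (\ref{rule}),
$x\notin p[S^*]$, which gives (b). Let $j\colon V\to M_x$ be the limit map. The
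images of the $[{\rm id}]_{\mu_{x\res n}}$ form a branch of $j(T)_x$, and the
pointwise image of the play is a branch of $j(P)_x$. Applying $j(r)$ gives a
descending sequence of ordinals of $M_x$.
\done{Lemma \ref{criterion}}

The next lemma is a local form of the comparison argument behind Lemma
\ref{core} (2) (cf.~\cite[\S8]{CMIP}). The idea of comparing a pointwise
definable mouse with its ultrapower by a tower, in order to obtain a coanalytic
condition, is Schlutzenberg's \cite{thesis,tame}.

\begin{lemma}\label{minimal}
Assume that $\zp$ does not exist. Let $R$ and $Q$ be passive mice which model
${\sf ZFC}^-$, and let $k\colon R\to Q$ be elementary with critical point $c$.
Suppose that $o^R(c)>0$, that $\ell^Q(c)<k(c)$, that $R$ and $Q$ have the same
subsets of $c$, and that each element of $R$ is definable in $R$ from ordinals
below $c$. Then there is a $G$ on the list of $R$ at $c$ such that
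$G_b=\{X\colon b\in k(X)\}$ for all $b\in\ell^Q(c)^{<\omega}$.
\end{lemma}

\pf{Lemma \ref{minimal}}
By condensation, $R$ and $Q$ agree below their common $c^+$. Compare them. No
critical point below $c$ is used, since it would be strong up to the measurable
cardinal $c$ of $R$. Any drop is to a level whose projectum is at least $c^+$.
So the last models have the same subsets of $c$ as $R$, and no further subset of
$c$ is definable over either of them.

The models $R$ and $Q$ have the same theory with parameters below $c$. By
diagonalization, this theory is not in $R$. One side of the comparison does not
drop, and its last model is an initial segment of the other last model. It is
not a proper initial segment, as the theory would then be definable over the
longer model. So there is a common last model $F$. As $F\models{\sf ZFC}^-$,
neither side drops. Let $i^R\colon R\to F$ and $i^Q\colon Q\to F$ be the
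iteration maps. By definability, $i^R=i^Q\circ k$. In particular, the first
extender $G$ used by $i^R$ has critical point $c$, and it is the extender of
length $\ell^F(c)$ derived from $i^R$.

For $X\subset c^n$ in $R$ we have
$i^Q(X)=i^Q(k(X)\cap c^n)=i^R(X)\cap i^Q(c)^n$. If $i^Q$ moved $c$, it would
therefore also begin with $G$, which is impossible in a comparison. So $i^Q$ is
the identity on $\ell^Q(c)+1$, and $\ell^Q(c)=\ell^F(c)$. For tuples $b$ below
this ordinal, $b\in k(X)\Leftrightarrow b\in i^R(X)\Leftrightarrow X\in G_b$.
\done{Lemma \ref{minimal}}

\pf{Theorem \ref{main}}
Let $A$ be homogeneously Souslin via $T$ and $(\mu_s)$. If all the $\mu_s$ are
principal, then $A$ is closed. Otherwise they are $\kappa$-complete for some
measurable $\kappa$, and every $j_s$ is closed in the sense of Section 2.
Suppose that $A$ is not coanalytic, and let $\eta$, $g$, and $x$ be as in Lemma
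\ref{criterion}. We work in $V[g]$.

Put $K_n=K^{M_{x\res n}}$ and $\pi_{nm}=\pi_{x\res n,x\res m}$. Let $\KK$ be the
direct limit of the $K_n$, with maps $\pi_n\colon K_n\to\KK$ and
$j\colon K\to\KK$. It has the same ordinals as $M_x$, so it is illfounded. Let
$I_n$ and $H_n$ be the critical points and the hull operator of
$j_{x\res n}\res K$. Put $I=\bigcup_n\pi_n[I_n]$, and define $H(Z)\prec\KK$ from
$j$ as before. An ordinal of $\KK$ is identified with the set of its
predecessors.

The conditions in Lemma \ref{hull} and in (C) consist of first order statements
with parameters from the range of $j_{x\res n}$. They are thus preserved by
$\pi_{nm}$ and $\pi_n$. So $\pi_{nm}[I_n]\subset I_m$, and for $c\in I$ the
objects $\lambda(c)$, $o(c)$, $\ell(c)$, and $U(c,b)$ are well defined as images
of the corresponding objects of $K_n$. In $\KK$, $\lambda(c)$ is the least
ordinal of $H(c)\setminus c$. Distinct regions are disjoint, and (C) and the
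last two sentences of (B) continue to hold.

Call $X\in V$ {\em suitable} if it contains the homogeneity system and is an
elementary substructure of some $V_\theta$ which is sufficiently elementary in
$V$. Put
$$X_x=\bigcup_n\pi_n[X\cap\OR].$$
If $X$ has size at most $\aleph_1$ in $V$, then so does the natural tree which
searches for a real $y$ and a descending sequence in $X_y$. Its projection is
disjoint from $A$. By the choice of $x$,
\begin{equation}\label{small}
X_x\mbox{ is wellordered whenever $X$ is suitable and }|X|^V\leq\aleph_1^V.
\end{equation}

\begin{claim}\label{extender}
Let $N$ be suitable and countable in $V$, let $Y=N_x$, and let $e\in Y\cap I$.
Then there are an extender $G\in H(Y\cap e)$ on the list of $\KK$ at
$\lambda(e)$, and a map $\xi\mapsto\xi^*$ from $Y\cap[e,\ell(e))$ to
$H(Y\cap e)$, such that $G_{b^*}=U(e,b)$ for all tuples $b$ from
$Y\cap[e,\ell(e))$.
\end{claim}

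\pf{Claim \ref{extender}}
The definitions of $\KK$, $j$, $I$, $H$, and $Y$ make sense for any real $y$ in
place of $x$. In this proof we use them for a variable real $y$. In $V$, let
$\theta$ be the successor of a strong limit cardinal above the rank of $N$. Let
$N^*$ be countable and suitable with $N,\theta\in N^*$, and let the real $z$
code the elementary diagram of $N^*$. For $e\in Y\cap I$ put
$$L_e=\{j(f)(a)\colon f\in N^*\cap K||\theta,\ a\in(Y\cap e)^{<\omega}\}
\prec j(K||\theta).$$
Below, $b$ ranges over tuples from $Y\cap[e,\ell(e))$. By the elementarity of
$N$, the ordinal $\lambda(e)$ and each $U(e,b)$ have the form $j(f)(a)$ with
$f\in N$ and $a\in(Y\cap e)^{<\omega}$. So they are in $L_e$. When presented by
terms, the set $Y\cap I$, the traces of the regions on $Y$, the elementary
diagrams of the $L_e$, and the maps $b\mapsto U(e,b)$ are all arithmetical in
$(y,z)$, uniformly in $y$.

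Let $\psi(y)$ say that for each $e\in Y\cap I$ there are $G\in L_e$ and a map
$\xi\mapsto\xi^*$ into $L_e$, hyperarithmetical in $(y,z)$, which are as in the
Claim. By Kleene's theorem on restricted quantification \cite[4D.3]{Mosch},
$\psi$ is $\Pi^1_1(z)$. We show that $\psi(y)$ holds for all $y\in A$ in $V$.
Then $\psi(x)$ follows from Lemma \ref{criterion} (b), applied to the countable
tree for $\lnot\psi$.

So work in $V$, let $y\in A$, and let $e\in Y\cap I$ and $\lambda=\lambda(e)$.
Now $\KK$ is an iterate of $K$. Let $\mu\in N$ be least with
$j(\mu)\geq\lambda$. Then $\mu\geq\kappa$ is a cardinal of $K$. Each $U(e,b)$ is
$j(f)(a)$ for some $a\in\lambda^{<\omega}$ and some $f$ in the countable set
$N\cap K||\mu^{++K}$. By Lemma \ref{core} (3), this set is contained in the
range of some $F\in N^*\cap K$ with $F\colon\mu\to K||\mu^{++K}$. Since
$j[\mu]\subset\lambda$, we obtain from $j(F)$ a function
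$D\colon\lambda\to\KK||\lambda^{++}$ in $L_e$ which has every $U(e,b)$ in its
range. Here and in the next paragraph, successor cardinals are those of $\KK$.

Let $\alpha<\lambda^{++}$ be the position of $D$ in the canonical wellorder. Let
$\gamma$ be the $\alpha$-th ordinal above $\lambda^{+3}$ such that $\KK||\gamma$
is a passive model of ${\sf ZFC}^-$ with largest cardinal $\lambda^{+3}$. Then
$\gamma\in L_e$, and $\lambda$, $\alpha$, and $D$ are definable in $\KK||\gamma$
without parameters. Let $\hat R\subset L_e$ consist of the points definable in
$\KK||\gamma$ from ordinals in $L_e\cap\lambda$. It contains every $U(e,b)$. Put
$\hat Q=\{f(b)\colon f\in\hat R,\ b\mbox{ as above}\}$. Then
$\hat R\prec\hat Q\prec\KK||\gamma$. Let $k\colon R\to Q$ be the induced map
between the transitive collapses, both of which are iterable.

We have $\hat R\cap\lambda\subset e$. If $f\in\hat R$ and $f(b)=\xi<e$, then by
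(C) $f$ is constant with value $\xi$ on a set in $U(e,b)$, so $\xi\in\hat R$.
Likewise, $f(b)\cap e$ is the trace on $e$ of
$$\{\xi<\lambda\colon\{u\colon\xi\in f(u)\}\in U(e,b)\}\in\hat R.$$
So $\lambda$ in $\hat R$ and $e$ in $\hat Q$ collapse to the same ordinal
$c={\rm crit}(k)$, and $R$ and $Q$ have the same subsets of $c$. Hence Lemma
\ref{minimal} applies. Let $G\in\hat R$ correspond to the extender it provides.
For $\xi\in Y\cap[e,\ell(e))$, let $\xi^*$ be the ordinal in $\hat R$ with
${\rm otp}(\hat R\cap\xi^*)={\rm otp}(\hat Q\cap\xi)$. Then $G_{b^*}=U(e,b)$ for
all $b$. The map $\xi\mapsto\xi^*$ is obtained by comparing two wellorders which
are arithmetical in $(y,z)$, so it is hyperarithmetical in $(y,z)$.
\done{Claim \ref{extender}}

Call an initial segment $J$ of the ordinals of $\KK$ {\em full} if it contains
the region of each $c\in I\cap J$. For example, each $c\in I$ is full.

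\begin{claim}\label{amalgam}
Let $J$ be full with $H(J)$ wellfounded, and let $N$ be suitable and countable
in $V$. Then $H(J\cup N_x)$ is wellfounded.
\end{claim}

\pf{Claim \ref{amalgam}}
Put $Y=N_x$ and $\Gamma=(Y\cap I)\setminus J$. By (\ref{small}), $\Gamma$ is
wellordered. For $e\in\Gamma\cup\{\infty\}$, let
$$P_e=H\Big(J\cup\bigcup_{d\in\Gamma,\ d<e}\big(Y\cap[d,\ell(d))\big)\Big).$$
This is a continuous chain which starts with $H(J)$. By (B), fullness, and the
elementarity of $N$, we have $P_\infty=H(J\cup Y)$, and
$H(Y\cap e)\subset P_e\subset H(e)$ for $e\in\Gamma$.

By Lemma \ref{core}, the transitive collapse of $H(J)$ is an iterate of $K$. We
construct a linear iteration of it, with models $W^e$, together with commuting
elementary maps $\varphi_e\colon P_e\to W^e$. Start with the collapse map, and
take direct limits at limit stages. Given $\varphi_e$, let $G$ and
$\xi\mapsto\xi^*$ be as in Claim \ref{extender}, and let
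$i\colon W^e\to\Ult(W^e;\varphi_e(G))$ be the next step. Each element of the next
hull is $f(b)$, with $f\in P_e$ and $b$ a tuple from $Y\cap[e,\ell(e))$. Send it
to $i(\varphi_e(f))(\varphi_e(b^*))$. By (C) and $G_{b^*}=U(e,b)$, this map is
well defined and elementary, and it extends $i\circ\varphi_e$. As $K$ is
iterable, $W^\infty$ is wellfounded, and therefore so is $P_\infty$.
\done{Claim \ref{amalgam}}

For $v\in\KK$ and $n$ large enough, write $v_n=\pi_n^{-1}(v)$.

\begin{claim}\label{cover}
Let $c\in\pi_m[I_m]$. For $k<\omega$, let $n_k\geq m$ and
$\xi^k<\ell(c)_{n_k}$. Then there is a suitable $N$, countable in $V$, with
$c_m\in N$, such that each $\xi^k$ is in the range of some
$h\colon c_{n_k}\to\ell(c)_{n_k}$ in $N\cap K_{n_k}$.
\end{claim}

\pf{Claim \ref{cover}}
Some $Z\in V$ of size $\eta<\kappa$ contains all the $\xi^k$. Work in $V$, and
let $s=x\res m$. For each $t\supset s$, Lemma \ref{core} (3) in $M_t$ gives a
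function $h_t\colon\pi_{st}(c_m)\to\pi_{st}(\ell(c)_m)$ in $K^{M_t}$ whose range
contains $Z\cap\pi_{st}(\ell(c)_m)$. Let $N$ contain $c_m$ and all the $h_t$.
\done{Claim \ref{cover}}

From now on, let
$$J=\{\xi\in\OR^{\KK}\colon H(\xi+1)\mbox{ is wellfounded}\}.$$
This is a proper initial segment of the ordinals of $\KK$.

\begin{claim}\label{cut}
$J$ is full and $H(J)$ is wellfounded. There is a $\lambda$ such that, with
$C=\{c\in I\colon\lambda(c)=\lambda\}$, every ordinal of $\KK$ outside $J$ is
strictly above some element of $C\setminus J$.
\end{claim}

\pf{Claim \ref{cut}}
Let $c\in I$ with $H(c)$ wellfounded. By Claim \ref{cover}, each countable subset
of $\ell(c)$ is contained in $H(c\cup N_x)$ for some $N$ as in Claim
\ref{amalgam}. So $H(\ell(c))$ is wellfounded, and $\ell(c)\subset J$. In
particular, $J$ is full.

By (B), $H(J)$ is generated by the regions of the elements of $I\cap J$. So it is
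wellfounded if $I\cap J$ is empty or has a largest element. Otherwise
$H(J)=\bigcup_{c\in I\cap J}H(c)$. Let $c<c'$ be in $I\cap J$. By Lemma
\ref{hull}, $c$ collapses to a critical point of the iteration from $K$ to the
collapse of $H(c')$. So the inclusion $H(c)\to H(c')$ collapses to an iteration
map. The union of an increasing $\omega$-sequence of these hulls is thus
isomorphic to an iterate of $K$. Hence $H(J)$ is wellfounded.

If $\xi\notin J$, then some $c\in I\setminus J$ is $\leq\xi$, since otherwise
$H(\xi+1)\subset H(J)$ by (B). There is no least $c\in I\setminus J$, since it
would satisfy $H(c)\subset H(J)$, and hence $c\in J$ by the first paragraph. For
large $n$ let $u^n$ be the least element of $\pi_n[I_n]\setminus J$. The $u^n$
are nonincreasing, and they are eventually below any given $\xi\notin J$. Now
$\lambda(u^n)$ is generated by the regions of the elements of $\pi_n[I_n]$ below
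$u^n$, so $\lambda(u^n)\in H(J)\subset H(u^{n+1})$. It follows that
$\lambda(u^{n+1})\leq\lambda(u^n)$. As $H(J)$ is wellfounded, $\lambda(u^n)$ has
an eventual value $\lambda$, which is as required.
\done{Claim \ref{cut}}

For large $n$, let $C_n$, $\sigma^n$, and $\rho^n$ be the critical sequence of
$\lambda_n$, the iteration maps, and the rank, as defined from $j_{x\res n}$.
Thus $C=\bigcup_n\pi_n[C_n]$.

\begin{claim}\label{points}
For each $d\in C\setminus J$ there are $e\in C\setminus J$ with $e\leq d$ and a
suitable $X$ such that for all large $n$,

(a) $e_n,\lambda_n\in X$ and $\pi_n[X\cap e_n]\subset J$, and

(b) $e_n$ is a limit point of $C_n$, and in $V$ its cofinality is greater than
$\omega_1$.
\end{claim}

\pf{Claim \ref{points}}
In $V$, choose a suitable $X$ of size $\aleph_1$ with $\omega_1\subset X$ which
contains $d_m$ and $\lambda_m$ for some $m$. By (\ref{small}), $X_x\setminus J$
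has a least element $e\leq d$. This gives (a). By Claim \ref{cut}, for large $n$
some element of $C_n\cap e_n$ is above all of $X\cap e_n$. By the elementarity of
$X$, the set $C_n\cap e_n$ is unbounded in $e_n$, and $e_n$ has no cofinal subset
of size at most $\aleph_1$ in $V$. Finally, $e\in C$ because $C_n$ is closed
below $\lambda_n$.
\done{Claim \ref{points}}

We can now finish the proof. By Claims \ref{cut} and \ref{points}, choose
$e^0>e^1>\cdots$ in $C\setminus J$, with witnesses $X^0,X^1,\dots$ as in Claim
\ref{points}. Choose $n_1<n_2<\cdots$ such that (a) and (b) of that Claim hold for
$e^0,\dots,e^k$ whenever $n\geq n_k$. For such $n$ and $l\leq k$, Theorem
\ref{rank} (b) and (c) apply in $V$ to $j_{x\res n}$, $e^l_n$, and
$\pi_{n,n+1}$. The least bounds which they provide are in $X^l\cap e^l_n$, so
$\pi_n$ maps these bounds into $J$. Therefore the conclusions of Theorem
\ref{rank} (b) and (c) hold for all points of $C_n\cap e^l_n$ which are not
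mapped into $J$.

In particular, for $n=n_1$ we have
$\sigma^n_{e^1_ne^0_n}(\rho^n(e^1_n))<\rho^n(e^0_n)$. By the definition of the
rank, there is a $c\in\pi_n[C_n]$ with $e^1<c<e^0$ and
$\sigma^n_{e^1_nc_n}(\rho^n(e^1_n))\leq o(c)_n$. Fix this $c$. For $k\geq1$ and
$n\geq n_k$ put
$$\beta(k,n)=\sigma^n_{e^k_nc_n}(\rho^n(e^k_n)).$$
Theorem \ref{rank} (b) at $e^k_n$ gives
\begin{equation}\label{down}
\beta(k+1,n)<\beta(k,n)\mbox{ for }n\geq n_{k+1}.
\end{equation}
Theorem \ref{rank} (c) at $e^0_n$, first (ii) and then (i), gives
\begin{equation}\label{stay}
\beta(k,n)\leq o(c)_n\ \Longrightarrow\
\beta(k,n+1)\leq\pi_{n,n+1}(\beta(k,n)).
\end{equation}
Since $\beta(1,n_1)\leq o(c)_{n_1}$, it follows by induction from (\ref{down})
and (\ref{stay}) that $\beta(k,n)\leq o(c)_n<\ell(c)_n$ whenever $k\geq 1$ and
$n\geq n_k$. It also follows that the ordinals
$$\beta^k=\pi_{n_k}(\beta(k,n_k)),\qquad k\geq1,$$
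form a strictly descending sequence in $\KK$.

Let $N$ be given by Claim \ref{cover} for $c$ and the ordinals $\beta(k,n_k)$. We
show that each $\beta^k$ is in $H(J\cup N_x)$. This will contradict Claims
\ref{amalgam} and \ref{cut}.

Fix $k$, and write $n=n_k$ and $\beta=\beta(k,n)$. Put
$$P=H_n\big((X^k\cap e^k_n)\cup(N\cap\OR)\big).$$
Then $\pi_n[P]\subset H(J\cup N_x)$, and $N\cap K_n\subset P$ by the elementarity
of $N$. The ordinal
$$\hat\beta=\sigma^n_{c_n}(\beta)=\sigma^n_{e^k_n}(\rho^n(e^k_n))$$
is in $X^k\cap H_n(e^k_n)$. By the elementarity of $X^k$, it is in $P$. Let
$h\colon c_n\to\ell(c)_n$ be in $N\cap K_n$ with $\beta\in\ran(h)$. By (A), $h$ is
in the domain of $\sigma^n_{c_n}$, and $\hat h=\sigma^n_{c_n}(h)$ is in
$N\cap K_n$. Let $\alpha<c_n$ be least with $h(\alpha)=\beta$. As
$\sigma^n_{c_n}$ fixes $\alpha$, it is also least with
$\hat h(\alpha)=\hat\beta$. So $\alpha\in P$, and hence $\beta=h(\alpha)\in P$.
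Thus $\beta^k\in H(J\cup N_x)$, and we have reached a contradiction.
\done{Theorem \ref{main}}

\pf{Corollary \ref{corollary}}
The first statement is Theorem \ref{main} together with Lemma \ref{known} (1).
The second follows because the weakly homogeneously Souslin sets are the
projections of the homogeneously Souslin sets.
\done{Corollary \ref{corollary}}

\begin{thebibliography}{99}

\bibitem{BN} O.~Ben-Neria, {\em Forcing Magidor iteration over a core model below
$\zp$}, Arch.\ Math.\ Logic 53 (2014), 367--384.

\bibitem{GM} M.~Gitik and W.~J.~Mitchell, {\em Indiscernible sequences for
extenders, and the singular cardinal hypothesis}, Ann.\ Pure Appl.\ Logic 82
(1996), 273--316. Numbering as in arXiv:math/9507214.

\bibitem{KS} P.~Koepke and R.~Schindler, {\em Homogeneously Souslin sets in small
inner models}, Arch.\ Math.\ Logic 45 (2006), 53--61.

\bibitem{Martin} D.~A.~Martin, {\em Measurable cardinals and analytic games},
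Fund.\ Math.\ 66 (1970), 287--291.

\bibitem{MS} D.~A.~Martin and J.~R.~Steel, {\em A proof of projective
determinacy}, J.~Amer.\ Math.\ Soc.\ 2 (1989), 71--125.

\bibitem{Mitchell} W.~J.~Mitchell, {\em The covering lemma}, in: Handbook of Set
Theory (M.~Foreman and A.~Kanamori, eds.), Springer, 2010.

\bibitem{Mosch} Y.~N.~Moschovakis, {\em Descriptive Set Theory}, second edition,
Amer.\ Math.\ Soc., 2009.

\bibitem{thesis} F.~Schlutzenberg, {\em Measures in mice}, Ph.D.\ thesis,
Berkeley, 2007, arXiv:1301.4702.

\bibitem{tame} F.~Schlutzenberg, {\em Homogeneously Suslin sets in tame mice},
J.~Symbolic Logic 77 (2012), 1122--1146.

\bibitem{CMIP} J.~R.~Steel, {\em The Core Model Iterability Problem}, Lecture
Notes in Logic 8, Springer, 1996.

\bibitem{Zeman} M.~Zeman, {\em Inner Models and Large Cardinals}, de Gruyter,
2002.

\end{thebibliography}

\end{document}
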